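\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\e}{\eqref}
\newcommand{\q}{\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hac}{\mathcal H^{({\rm ac})}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Absolutely continuous spectrum of Hankel operators]{Scaling limits and the absolutely continuous spectrum of Hankel operators}
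\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Remling's theorem for self-adjoint Hankel operators $H$ in $L^2(\R_+)$, which may be unbounded and of variable sign. The absolutely continuous part of $H$ splits into a low frequency channel, a high frequency channel and a part equivalent to its negative. On the spectrum of each channel, all scaling limits of the spectral measures of exponentials are reflectionless, and on the opposite set their densities vanish. We deduce that $H$ has no absolutely continuous spectrum if its kernel is a finite measure plus an arbitrary distribution with finite support, or if its symbol is almost periodic. Three delta functions can already produce singular continuous spectrum. We also obtain a theorem of Denisov--Rakhmanov type: a bounded $H$ with the same essential spectrum and absolutely continuous part as the Carleman operator is a compact perturbation of it.
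\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A Hankel operator with kernel $h$ acts in $L^2(\R_+)$ by the formula
\begin{equation}
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds.
\label{eq:H}\end{equation}
We consider self-adjoint operators, so that $h$ is a real function or distribution. The basic example is the Carleman operator $\mathbf C$ with $h(t)=t^{-1}$. Its spectrum is absolutely continuous (a.c.), fills $[0,\pi]$ and has multiplicity $2$.

D.~R.~Yafaev \cite{Y1} analysed two classes of unbounded operators \e{eq:H}. For $h(t)=P(\ln t)t^{-1}$ with a polynomial $P$, he conjectured, and later proved \cite{Y2}, that the spectrum is a.c. apart from eigenvalues. For distributions supported at one point $t_0>0$, he found pure point spectrum. So some singularities of $h$ create a.c. spectrum while other, stronger ones do not. Our goal is to explain this in a way that applies to general kernels.

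The a.c. spectrum has mostly been studied by comparison with a solvable model. This was done for kernels behaving like $t^{-1}$ at $0$ and $\infty$, and for piecewise continuous symbols, by Howland \cite{Ho1,Ho2} and by Pushnitski and Yafaev \cite{PY1}. Kernels for which $th(t)$ is periodic or ergodic in $\ln t$ are treated in \cite{PS,PP}. For an arbitrary bounded $H$, the theorem of Megretskii, Peller and Treil \cite{MPT} gives the bound $|m(x)-m(-x)|\le2$ on the a.c. multiplicity $m$, but it does not relate $m$ to the kernel.

For Jacobi matrices, a general relation between the coefficients and the a.c. spectrum is provided by Remling's theorem \cite{Re}: all right limits are reflectionless on the a.c. spectrum. Its proof uses transfer matrices and Weyl functions. As pointed out in \cite{PP}, such tools are not available for Hankel operators; see \cite{Pu} for recent progress in the positive case.

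We show that a theorem of this kind nevertheless holds. The a.c. subspace of $H$ is an orthogonal sum $\cH_0\oplus\cH_\infty\oplus\cH'$. Under the evolution $e^{-i\tau H}$, the frequency of a state from $\cH_\nu$ tends to $\nu$, and the spectrum of $H$ on $\cH'$ is symmetric about zero. The role of right limits is played by the limits, as $p\to\nu$, of the spectral measures $\mu_p$ of the unit vectors
\begin{equation}
k_p(t)=\sqrt{2p}\,e^{-pt},\q p>0.
\label{eq:k}\end{equation}
For bounded $H$, our main result (Theorem~\ref{main}) reads as follows.

{\it Let $\nu=0$ or $\nu=\infty$, let $m_\nu$ be the multiplicity function of $H$ on $\cH_\nu$, and let $\mu$ be any limit point of $\mu_p$ as $p\to\nu$. Then, for almost every $x$ with $m_\nu(x)\ne0$, we have $m_\nu(x)=1$, $m_\nu(-x)=0$ and}
\begin{equation}
\mu'(x)>0,\q \mu'(-x)=0,\q \Re\int\frac{d\mu(y)}{y^2-(x+i0)^2}=0.
\label{eq:R}\end{equation}
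For unbounded $H$ the same is true after a normalization of $\mu_p$. Neither positivity of $H$ nor regularity of $h$ is required. We prove only the necessity of conditions \e{eq:R}.

\medskip

{\bf 1.2.}
The first two conditions \e{eq:R} show that one even limit measure is enough to exclude a channel. We use this for the kernels
\begin{equation}
h(t)=\sum_{j=1}^{n}\sum_{l=0}^{K}h_{j,l}\,\delta^{(l)}(t-t_j),\q t_j>0,\q h_{j,l}\in\R.
\label{eq:D}\end{equation}
For $n=1$ this is the second class of \cite{Y1}, and $H^2$ is a differential operator. Compact operators with local singularities of $h$ were studied in \cite{GLP}. When the points $t_j$ are incommensurable, there is in general no reduction to differential equations, and $H$ couples the values of $f$ on infinite sets of points.

We prove that operators with kernels \e{eq:D} never have a.c. spectrum. This remains true if one adds any finite measure to the kernel, or any almost periodic function to the symbol (Theorem~\ref{sing}). Moreover, perturbations \e{eq:D} preserve the a.c. part of a large class of Hankel operators, although they are not compact (Theorem~\ref{wave}). For bounded $H$ with a compactly supported kernel having arbitrary singularities, a.c. spectrum requires an arithmetic relation between the singular points (Theorem~\ref{res}). Two examples show that such a relation can indeed create a.c. spectrum, and that kernels \e{eq:D} can produce singular continuous spectrum.

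The third condition \e{eq:R} leads to a sharp bound on the size of the a.c. spectrum (Theorem~\ref{size}). It also yields a converse to the results based on comparison with a model. If a bounded $H$ has essential spectrum $[0,\pi]$ and a.c. multiplicity $2$ there, then $H-\mathbf C$ is compact (Theorem~\ref{rakh}). This is a counterpart of the Denisov--Rakhmanov theorem \cite{De}.

\medskip

{\bf 1.3.}
The proof is time-dependent. A state from $\cH_\infty$ has to pass through every large frequency $p$. The current through this frequency is an operator of rank two, and a determinant identity bounds the total flux it can carry. A single channel already attains this bound, and conditions \e{eq:R} describe the case of equality.

Several ingredients have known sources. Rank two relations for Hankel operators underlie \cite{MPT}, and identity \e{eq:one} below is basic in the work of G\'erard and Grellier \cite{GG}. The channels are defined in the manner of Davies and Simon \cite{DS}. The use of a.c. spectrum to bound commutators from below comes from trace class scattering theory and from Voiculescu \cite{Vo}. A symmetry principle for eigenvalues of compact Hankel operators appears in \cite{PY2}.

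\medskip

{\bf 1.4.}
Functions on $\R_+$ are extended by zero to $\R$, and $\hat f(\lambda)=(2\pi)^{-1/2}\int f(t)e^{-i\lambda t}dt$. By Nehari's theorem, a bounded Hankel operator has a symbol $\omega\in L^\infty(\R)$, that is,
\begin{equation}
(Hf,g)=\int_\R\omega(\lambda)\hat f(\lambda)\overline{\hat g(-\lambda)}\,d\lambda.
\label{eq:sym}\end{equation}
It is compact if $\omega$ is continuous and vanishes at infinity; see \cite{Pe}. We write $E(\cdot)$ and $\Hac$ for the spectral measure and the a.c. subspace of $H$, and we put $g_\tau=e^{-i\tau H}g$. The density of the a.c. part of a measure $\rho$ is denoted $\rho'$, and $\dot\R=\R\cup\{\infty\}$.

We use the trace class theorem in the following form \cite[Chapter~6]{Y3}. Let $A,A_0$ be self-adjoint, let $X$ be bounded, and let $(A-i)^{-1}X-X(A_0-i)^{-1}$ be of trace class. Then the wave operators
\[
W_\pm(A,A_0;X)=\operatorname*{s-lim}_{\tau\to\pm\infty}e^{i\tau A}Xe^{-i\tau A_0}P^{({\rm ac})}(A_0)
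\]
and $W_\pm(A_0,A;X^*)$ exist, are adjoint to each other and have the intertwining property.

The channels are constructed in Section~2, and the main theorem is proved in Section~3. Its consequences for bounded operators are collected in Section~4. Singular kernels are studied in Section~5, and the examples are given in Section~6.

\section{Hankel operators and their channels}

{\bf 2.1.}
The following definition allows us to treat all kernels at once.

\begin{definition}\label{def}
A self-adjoint operator in $L^2(\R_+)$ is called a self-adjoint Hankel operator if it is a strong resolvent limit of bounded self-adjoint Hankel operators.
\end{definition}

Such operators commute with complex conjugation, and their class is stable under bounded self-adjoint Hankel perturbations. It contains the operators with kernels $P(\ln t)t^{-1}$. Indeed, by dominated convergence, the operators with kernels cut off to $(1/n,n)$ converge on the core found in \cite[Section~3]{Y1}. The next lemma covers kernels \e{eq:D}.

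\begin{lemma}\label{comp}
Let $h$ be a real distribution supported in $[0,T]$. Define $H$ on all $f\in L^2(\R_+)$ for which the distribution \e{eq:H} on $(0,\infty)$ belongs to $L^2(\R_+)$. Then $H$ is a self-adjoint Hankel operator, and its range lies in $L^2(0,T)$.
\end{lemma}

\begin{proof}
Clearly, $Hf=0$ on $(T,\infty)$, and $Hf$ does not depend on the values of $f$ there. The restriction of $H$ to $C_0^\infty(\R_+)$ is symmetric, and its adjoint is $H$. Let $\phi_n\in C_0^\infty(0,1/n)$ be nonnegative with integral $1$. For $f$ in the domain of $H$,
\[
H(\phi_n*f)=\int\phi_n(a)(Hf)(\cdot+a)\,da\to Hf.
\]
Cutting off $\phi_n*f$ far to the right of $T$, we see that $C_0^\infty(\R_+)$ is a core. Hence $H=H^*$. The operators $f\mapsto H(\phi_n*f)$ are Hankel operators with real kernels from $C_0^\infty(\R)$. They converge to $H$ on its domain, and so in the strong resolvent sense.
\end{proof}

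\medskip

{\bf 2.2.}
For $p>0$, put
\[
(B_pf)(t)=f(t)-2p\int_0^te^{-p(t-s)}f(s)\,ds,\q J_p=B_p+B_p^*,\q N_p=B_p-B_p^*.
\]
We omit $p$ when it is fixed. The operator $B$ multiplies $\hat f$ by $(i\lambda-p)(i\lambda+p)^{-1}$. Thus $B^*B=I$, $BB^*=I-(\cdot,k)k$ where $k$ is function \e{eq:k}, and
\begin{equation}
(J_pf,f)=2\int_\R\frac{\lambda^2-p^2}{\lambda^2+p^2}\,|\hat f(\lambda)|^2d\lambda.
\label{eq:J}\end{equation}

\begin{lemma}\label{comm}
Let $H$ be a bounded self-adjoint Hankel operator. Put $u=Hk$, $w=Bu$ and $C=(\cdot,w)k-(\cdot,k)w$. Then
\begin{equation}
HJ-JH=C,\q HN+NH=-C,
\label{eq:two}\end{equation}
\begin{equation}
B^*H^2B=H^2-(\cdot,u)u.
\label{eq:one}\end{equation}
\end{lemma}

\begin{proof}
By \e{eq:sym}, $HB=B^*H$. Hence $B^*H^2B=HBB^*H$, which is \e{eq:one}. Multiplying $HB=B^*H$ by $B$ on the left and by $B^*$ on the right, we find that $BH-(\cdot,k)w=HB^*-(\cdot,w)k$. Thus $HB^*-BH=C$, and \e{eq:two} follows.
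\end{proof}

A bound on the rank survives strong limits. Therefore, for every self-adjoint Hankel operator, the operators
\begin{equation}
(H-i)^{-1}J-J(H-i)^{-1}\q{\rm and}\q(H-i)^{-1}N-N(-H-i)^{-1}
\label{eq:rank}\end{equation}
have rank at most two.

\medskip

{\bf 2.3.}
For $\nu=0,\infty$, let $\cH_\nu$ consist of all $g\in\Hac$ such that the measures $|\hat g_\tau(\lambda)|^2d\lambda$ on $\dot\R$ concentrate at the point $\nu$ as $\tau\to+\infty$.

\begin{theorem}\label{chan}
For a self-adjoint Hankel operator $H$, we have a decomposition
\[
\Hac=\cH_0\oplus\cH_\infty\oplus\cH'
\]
into reducing subspaces. The restrictions of $H$ and $-H$ to $\cH'$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Let $p=1$. In view of \e{eq:rank}, the operator $J^+=W_+(H,H;J)$ exists. It is self-adjoint on $\Hac$ and commutes with $H$. For $g\in\Hac$ and $\chi\in C[-2,2]$, we have
\begin{equation}
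\lim_{\tau\to+\infty}\int_\R\chi\Big(2\,\frac{\lambda^2-1}{\lambda^2+1}\Big)|\hat g_\tau(\lambda)|^2d\lambda=(\chi(J^+)g,g).
\label{eq:as}\end{equation}
Indeed, it suffices to consider polynomials $\chi$. Then the integral is the quadratic form of a finite rank perturbation of $\chi(J)$, and $g_\tau\to0$ weakly. By \e{eq:as}, $\cH_0$ and $\cH_\infty$ are the eigenspaces of $J^+$ for the eigenvalues $-2$ and $2$. This gives the decomposition.

The operator $W=W_+(H,-H;N)$ also exists. Since $N^*N-(4-J^2)$ has rank one,
\[
\|W^*g\|^2=\lim_{\tau\to+\infty}\|Ng_\tau\|^2=\big((4-(J^+)^2)g,g\big),\q\|Wg\|=\|W^*\bar g\|
\]
for $g\in\Hac$. So the range of $W$ is dense in $\cH'$, and the orthogonal complement of its kernel is $\cH''=\{\bar g:g\in\cH'\}$. By the polar decomposition, $H$ on $\cH'$ is unitarily equivalent to $-H$ on $\cH''$. Finally, complex conjugation preserves the multiplicity function.
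\end{proof}

We denote by $m_\nu(x)$ the multiplicity function of $H$ on $\cH_\nu$ and put $\Sigma_\nu=\{x:m_\nu(x)\ne0\}$. These sets are defined up to Lebesgue measure zero.

\begin{lemma}\label{only}
Let $H=H_1+H_2$, where $H_1$ is as in Lemma~\ref{comp} and $H_2=H_2^*$ has a bounded symbol continuous on $\R$. Then $\Hac=\cH_\infty$.
\end{lemma}

\begin{proof}
The operator $(I-B^*)\one_{(0,T)}$ is Hilbert--Schmidt. The operator $(I-B^*)H_2=H_2(I-B)$ has a continuous symbol vanishing at infinity. Hence $(I-B^*)H(H-i)^{-1}$ is compact, and $(I-B^*)g_\tau\to0$ for a dense set of $g\in\Hac$. It follows that $J^+=2$.
\end{proof}

\section{Scaling limits and reflectionless measures}

{\bf 3.1.}
Let $H$ be any self-adjoint Hankel operator. Put
\[
\mu_p=(E(\cdot)k_p,k_p),\q\kappa_p^2=((I+H^2)^{-1}k_p,k_p),\q d\sigma_p(x)=\frac{d\mu_p(x)}{\kappa_p^2(1+x^2)}.
\]
We regard $\sigma_p$ as probability measures on the compact space $\dot\R$. Their weak limit points as $p\to\nu$ will be called {\it limit measures at} $\nu$.

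For a finite nonnegative scalar or matrix measure $\rho$ on $\dot\R$, set
\[
F_\rho(z)=z\int_{\dot\R}\frac{1+x^2}{x^2-z^2}\,d\rho(x),\q\Im z>0.
\]
The integrand equals $1$ at $x=\infty$. Note that $2z(x^2-z^2)^{-1}=(x-z)^{-1}-(x+z)^{-1}$. So, by Fatou's theorem, $F_\rho$ has boundary values almost everywhere, and
\begin{equation}
\Im F_\rho(x+i0)=Y(x)+Y(-x),\q{\rm where}\q Y(x)=\frac\pi2(1+x^2)\rho'(x).
\label{eq:Y}\end{equation}

For a real continuous function $\varphi$ of compact support, put $\varphi_1(x)=x\varphi(x)$ and
\[
C_\varphi=i\big(\varphi_1(H)J_p\varphi(H)-\varphi(H)J_p\varphi_1(H)\big).
\]
This self-adjoint operator is the current through the frequency $p$, localized in the spectrum of $H$.

\begin{lemma}\label{det}
For every $p>0$, there is a measure $\rho_p$ on $\dot\R$, with values in real nonnegative $2\times2$ matrices, such that:

$1^0$ $\rho_p(\dot\R)=I$, and the upper left entry of $\rho_p$ is $\sigma_p$.

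$2^0$ $\det F_{\rho_p}(z)=-1$ for $\Im z>0$.

$3^0$ Every $C_\varphi$ has rank at most two, and $\|C_\varphi\|^2\le\det\int(1+x^2)\varphi^2(x)\,d\rho_p(x)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is bounded, and use the notation of Lemma~\ref{comm}. Put $Q=(H^2-z^2)^{-1}$ and $Q_1=(B^*H^2B-z^2)^{-1}$. By \e{eq:one} and the resolvent identity,
\[
\big(1+(Q_1u,u)\big)\big(1-(Qu,u)\big)=1.
\]
Here $1-(Qu,u)=-z^2(Qk,k)$ because $u=Hk$. Next, $BQ_1B^*$ inverts the compression of $H^2-z^2$ to the orthogonal complement of $k$. Therefore
\[
BQ_1B^*=Q-(Qk,k)^{-1}(Q\,\cdot,k)Qk,
\]
and so $(Q_1u,u)=(Qw,w)-(Qk,k)^{-1}(Qw,k)(Qk,w)$. These formulas show that the matrix
\[
L(z)=z\begin{pmatrix}(Qk,k)&(Qk,w)\\(Qw,k)&1+(Qw,w)\end{pmatrix}
\]
has determinant $-1$.

We have $L=F_{\tilde\rho}$, where $\tilde\rho$ is $(1+x^2)^{-1}$ times the matrix spectral measure of the real vectors $k,w$, plus the mass $\operatorname{diag}(0,1)$ at $\infty$. Taking $z=i$, we see that $\det\tilde\rho(\dot\R)=1$. Hence there is a real lower triangular matrix $\Lambda$ with $\det\Lambda=1$ such that $\rho_p=\Lambda\tilde\rho\Lambda^*$ has total mass $I$. This measure satisfies $1^0$ and $2^0$. By \e{eq:two}, $C_\varphi=i\varphi(H)C\varphi(H)$. Its squared norm is the Gram determinant of the real vectors $\varphi(H)k$ and $\varphi(H)w$, which gives $3^0$.

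In the general case, take bounded operators $H_n$ from Definition~\ref{def}. Let $\rho_p$ be a weak limit point of the corresponding matrix measures. We have $\chi(H_n)\to\chi(H)$ strongly for every continuous $\chi$ vanishing at infinity, and $\kappa_p>0$. Hence the measures $\sigma_p$ converge weakly and the operators $C_\varphi$ converge strongly. All three properties pass to the limit.
\end{proof}

\medskip

{\bf 3.2.}
We now bound the current from below.

\begin{lemma}\label{flux}
Let $\rho$ be a weak limit point of $\rho_p$ as $p\to\nu$, and let $Y$ be given by \e{eq:Y}. Then $m_\nu(x)\le\sqrt{\det Y(x)}$ for almost every $x$.
\end{lemma}

\begin{proof}
Fix a compact interval $\Delta$ and an integer $n\ge1$. Choose $g^1,\dots,g^n\in\cH_\nu$ with mutually orthogonal cyclic subspaces, such that the spectral measure of $g^l$ is the Lebesgue measure on $\{x\in\Delta:m_\nu(x)\ge l\}$. Then
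\[
M:=\sum_l\|g^l\|^2=\int_\Delta\min(m_\nu(x),n)\,dx.
\]
For any vector $y$, we have $(g^l_\tau,y)=\int e^{-i\tau x}\overline{y_l(x)}dx$, where $y_l$ represents the projection of $y$ onto the cyclic subspace of $g^l$. By the Plancherel theorem,
\begin{equation}
\sum_l\int_\R|(g^l_\tau,y)|^2d\tau\le2\pi\|y\|^2.
\label{eq:ros}\end{equation}

Let $\varphi=1$ on $\Delta$ and $j_p(\tau)=\sum_l(J_pg^l_\tau,g^l_\tau)$. Then $j_p'(\tau)=\sum_l(C_\varphi g^l_\tau,g^l_\tau)$. The operator $C_\varphi$ has rank at most two and anticommutes with complex conjugation. Hence
\[
C_\varphi=\|C_\varphi\|\big((\cdot,y)y-(\cdot,\bar y)\bar y\big)
\]
for some unit vector $y$. By \e{eq:ros}, $j_p'$ is a difference of two nonnegative functions, each with integral at most $2\pi\|C_\varphi\|$. Therefore
\[
|j_p(+\infty)-j_p(0)|\le2\pi\Big(\det\int(1+x^2)\varphi^2d\rho_p\Big)^{1/2}.
\]
Let $\nu=\infty$. By \e{eq:J}, $j_p(+\infty)=2M$ for every $p$, while $j_p(0)\to-2M$ as $p\to\infty$. For $\nu=0$ both signs are reversed. Passing to the limit in $p$ and then letting $\varphi$ decrease to $\one_\Delta$, we obtain
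\[
4M\le2\pi\Big(\det\int_\Delta(1+x^2)\,d\rho\Big)^{1/2}.
\]
Now divide by $|\Delta|$, apply the Lebesgue differentiation theorem and let $n\to\infty$.
\end{proof}

\medskip

{\bf 3.3.}
The two lemmas are compatible only in the case of equality. This leads to our main result.

\begin{theorem}\label{main}
Let $H$ be a self-adjoint Hankel operator, let $\nu=0$ or $\nu=\infty$, and let $\sigma$ be any limit measure at $\nu$. Then, for almost every $x\in\Sigma_\nu$:

$1^0$ $m_\nu(x)=1$ and $m_\nu(-x)=0$.

$2^0$ $\sigma'(x)>0$ and $\sigma'(-x)=0$.

$3^0$ $\Re F_\sigma(x+i0)=0$.
\end{theorem}

\begin{proof}
Passing to a subsequence, we find a limit point $\rho$ of the measures $\rho_p$ with upper left entry $\sigma$. Then $\det F_\rho=-1$. For almost every $x\in\Sigma_\nu$, we have $F_\rho(x+i0)=X+iZ$, where $X$ and $Z=Y(x)+Y(-x)$ are real symmetric matrices. By Lemma~\ref{flux}, $Y(x)>0$, and hence $Z>0$. Let $a,b$ be the eigenvalues of $Z^{-1/2}XZ^{-1/2}$. Then
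\[
(a+i)(b+i)\det Z=-1,
\]
so that $b=-a$ and $\det Z=(1+a^2)^{-1}$. Using Lemma~\ref{flux} again, we get
\[
1\le m_\nu(x)^2\le\det Y(x)\le\det\big(Y(x)+Y(-x)\big)=(1+a^2)^{-1}\le1.
\]
Thus $m_\nu(x)=1$, $X=0$ and $Y(-x)=0$. The last equality and Lemma~\ref{flux} give $m_\nu(-x)=0$. Taking the upper left entries, we obtain $2^0$ and $3^0$.
\end{proof}

\begin{corollary}\label{even}
If at least one limit measure at $\nu$ is even, then $\cH_\nu=\{0\}$.
\end{corollary}

Theorems~\ref{chan} and \ref{main} also show that the difference $m(x)-m(-x)$ of a.c. multiplicities is a sum of two terms, each equal to $0$ or $\pm1$. This locates the origin of the bound $2$ in \cite{MPT}.

\section{Spectral results for bounded operators}

{\bf 4.1.}
In this section $H$ is bounded. Then the limit measures are the normalizations of $(1+x^2)^{-1}d\mu(x)$, where $\mu$ runs over the limit points of $\mu_p$. So Theorem~\ref{main} takes the form \e{eq:R}.

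Put $(D_pf)(t)=\sqrt p\,f(pt)$. The operator $H^{(p)}=D_p^*HD_p$ has kernel $p^{-1}h(t/p)$ and symbol $\omega(p\lambda)$, and $\mu_p$ is its spectral measure for the vector $k_1$. Hence \e{eq:R} implies an analogue of a theorem of Last and Simon \cite{LS}: every strong limit point of $H^{(p)}$ as $p\to\nu$ has a.c. spectrum almost everywhere on $\Sigma_\nu$.

To use the third condition \e{eq:R}, we apply the exponential representation of Herglotz functions, as is customary for reflectionless Jacobi matrices:
\begin{equation}
G(\zeta):=\int\frac{d\mu(x)}{x^2-\zeta}=-\frac1\zeta\exp\Big(-\int_0^\infty\frac{\xi(y)\,dy}{y-\zeta}\Big).
\label{eq:xi}\end{equation}
Here $\xi(y)=1-\pi^{-1}\arg G(y+i0)\in[0,1]$, and $\xi(y)=0$ for $y>\max\{x^2:x\in\supp\mu\}$. Expanding \e{eq:xi} at infinity, we see that $\int x^2d\mu=\int\xi\,dy$. By \e{eq:R}, $\xi(x^2)=1/2$ for almost every $x\in\Sigma_\nu$, and the set $\Sigma_\nu\cap(-\Sigma_\nu)$ has measure zero. Since $\int x^2d\mu_p=\|Hk_p\|^2$, we have proved the following bound.

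\begin{theorem}\label{size}
For a bounded self-adjoint Hankel operator and $\nu=0,\infty$,
\[
\int_{\Sigma_\nu}|x|\,dx\le\liminf_{p\to\nu}\|Hk_p\|^2.
\]
\end{theorem}

For the Carleman operator, $d\mu_p=2\pi^{-1}(\pi^2-x^2)^{-1/2}dx$ on $(0,\pi)$, and both sides equal $\pi^2/2$.

\medskip

{\bf 4.2.}
Let $\mathbf C_1\ge0$ be the operator with kernel $e^{-t}t^{-1}$. In the basis $B_1^nk_1$, $n\ge0$, it is the Hilbert matrix. The operators $\mathbf C$ and $\mathbf C_1$ have symbols $i\pi\operatorname{sign}\lambda$ and $2i\arctan\lambda$.

For $\Re q>0$, put $k_q(t)=\sqrt{2\Re q}\,e^{-qt}$. We need Bonsall's criterion \cite{Bo}: a bounded Hankel operator $A$ is compact if $\|Ak_q\|\to0$ as $q$ leaves compact subsets of the half-plane.

\begin{theorem}\label{rakh}
Let $H$ be a bounded self-adjoint Hankel operator with essential spectrum $[0,\pi]$.

$1^0$ If the a.c. multiplicity of $H$ equals $2$ almost everywhere on $(0,\pi)$, then $H-\mathbf C$ is compact.

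$2^0$ If this multiplicity is nonzero almost everywhere on $(0,\pi)$, and $H$ has a bounded symbol continuous on $\R$, then $H-\mathbf C_1$ is compact.
\end{theorem}

\begin{proof}
In case $1^0$ we have $\cH'=\{0\}$, because there is no negative a.c. spectrum. By Theorem~\ref{main}, $\Sigma_0=\Sigma_\infty=(0,\pi)$. In case $2^0$, Lemma~\ref{only} gives $\Sigma_\infty=(0,\pi)$.

Suppose that $\Sigma_\nu=(0,\pi)$. We claim that $H^{(p)}\to\mathbf C$ strongly as $p\to\nu$. Since $k_p\to0$ weakly, every limit point $\mu$ is supported in $[0,\pi]$. Therefore $\xi=\frac12\one_{(0,\pi^2)}$ in \e{eq:xi}, which determines $\mu$. The same argument applies to $\mathbf C$, whose measures $\mu_p$ do not depend on $p$. As $D_pk_q=k_{pq}$, we obtain, for every $q>0$,
\begin{equation}
(H^{(p)}k_q,k_q)\to(\mathbf Ck_q,k_q),\q\|H^{(p)}k_q\|\to\|\mathbf Ck_q\|.
\label{eq:mom}\end{equation}
Any weak limit point $A$ of $H^{(p)}-\mathbf C$ is thus a bounded Hankel operator with $(Ak_q,k_q)=0$ for all $q>0$. Formula \e{eq:sym} and the identity
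\[
\frac{r-q}{(q+i\lambda)(r+i\lambda)}=\int_q^r\frac{dy}{(y+i\lambda)^2}
\]
show that $(Ak_q,k_r)=0$ for all $q,r>0$. The span of these exponentials is dense, so $A=0$. Weak convergence and the second relation \e{eq:mom} prove the claim.

Now put $A=H-\mathbf C$ in case $1^0$ and $A=H-\mathbf C_1$ in case $2^0$. Then $D_p^*AD_p\to0$ strongly both as $p\to\infty$ and as $p\to0$. For $p\to0$ in case $2^0$, this holds because the symbol of $A$ is continuous at zero and constant symbols give the zero operator. Consequently, $Ak_q\to0$ if $|q|\to0$ or $|q|\to\infty$ while $\Re q/|q|$ stays away from zero.

It remains to consider $\Re q/|q|\to0$. The function $|\hat k_q|^2$ is the Poisson kernel with centre $-\Im q$ and width $\Re q$. Hence $\int|\hat k_q(\lambda)\hat k_q(-\lambda)|d\lambda\to0$, and $(Hk_q,k_q)\to0$ by \e{eq:sym}. The negative part of $H$ is compact and $k_q\to0$ weakly, so $Hk_q\to0$. The same is true for $\mathbf C$ and $\mathbf C_1$. Bonsall's criterion now applies.
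\end{proof}

\section{Hankel operators with singular kernels}

{\bf 5.1.}
Recall that a function $\omega$ is Besicovitch almost periodic if it can be approximated by finite sums $\sum c_je^{i\lambda b_j}$, $b_j\in\R$, in the seminorm
\[
\|\omega\|_*=\limsup_{r\to\infty}\Big(\frac1{2r}\int_{-r}^r|\omega(\lambda)|^2d\lambda\Big)^{1/2}.
\]
This class contains Bohr almost periodic functions and bounded functions vanishing at infinity. By Wiener's theorem, it also contains the Fourier transforms of all finite measures.

\begin{assumption}\label{ass}
$H=H_1+H_2$, where $H_1$ has a kernel \e{eq:D}, possibly zero, and $H_2=H_2^*$ has a bounded Besicovitch almost periodic symbol.
\end{assumption}

We shall show that all limit measures at $\infty$ are even. The reason is that the operator $(R_bf)(t)=f(b-t)$, with kernel $\delta(t-b)$, reverses the direction of an exponential. Put
\[
k_p^{a,+}(t)=k_p(t-a),\q a\ge0,\qquad k_p^{a,-}(t)=k_p(a-t),\q a>0,
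\]
for $t>0$. Consider bounded families $(f_p)_{p\ge1}$ in $L^2(\R_+)$ with the seminorm $\limsup_{p\to\infty}\|f_p\|$. Let $\cE_\pm$ be the closure of the set of finite sums $\sum_ac_a(p)k_p^{a,\pm}$ with bounded coefficients. All these families tend weakly to zero, and
\begin{equation}
(f_p,g_p)\to0\q{\rm if}\q(f_p)\in\cE_+,\q(g_p)\in\cE_-.
\label{eq:orth}\end{equation}

We call a bounded operator {\it even} if it and its adjoint map $\cE_\pm$ into $\cE_\pm$. We call it {\it odd} if they map $\cE_\pm$ into $\cE_\mp$. Parities multiply in the usual way. The even operators form a $C^*$-algebra which contains all compact operators.

\begin{lemma}\label{odd}
The operators $R_b$, $b>0$, and $H_2$ are odd.
\end{lemma}

\begin{proof}
We have $R_bk_p^{a,\pm}=k_p^{b-a,\mp}+o(1)$ if the function on the right is defined, and $R_bk_p^{a,\pm}=o(1)$ otherwise. So $R_b$ is odd.

The symbol $e^{i\lambda b}$ gives $R_b$ for $b>0$ and zero for $b\le0$. For an operator $A$ with a bounded symbol $\omega$, formula \e{eq:sym} yields
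\[
\limsup_{p\to\infty}\|Ak_p^{a,\pm}\|^2\le\limsup_{p\to\infty}\int_\R\frac{p\,|\omega(\lambda)|^2}{\pi(p^2+\lambda^2)}\,d\lambda\le\|\omega\|_*^2.
\]
Approximating the symbol of $H_2$, we see that $(H_2k_p^{a,\pm})\in\cE_\mp$. Since $H_2$ is bounded and self-adjoint, it is odd.
\end{proof}

\medskip

{\bf 5.2.}
If $H$ is bounded, Lemma~\ref{odd} already shows that the odd moments of $\mu_p$ tend to zero. In general we work with the graph of $H$. The next lemma requires no ellipticity condition on the coefficients $h_{j,l}$.

\begin{lemma}\label{graph}
Under Assumption~\ref{ass}, there are rows $\mathbf A=(A_1,A_2,A_3)$ of even operators and $\mathbf A'=(A_1',A_2',A_3')$ of odd operators such that the graph of $H$ is
\[
\{(\mathbf Ay,\mathbf A'y):y\in L^2(\R_+)^3\}.
\]
Moreover, there are vectors $\alpha(p)\in\R^3$, nonzero for large $p$, such that
\begin{equation}
A_l^*k_p=\alpha_l(p)k_p+o(|\alpha(p)|),\q p\to\infty.
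\label{eq:al}\end{equation}
\end{lemma}

\begin{proof}
The addition of $H_2$ only replaces $\mathbf A'$ by $\mathbf A'+H_2\mathbf A$. So we may assume that $H=H_1$.

Let $\mathcal D'_+$ be the convolution algebra of distributions supported in $[0,\infty)$. We write convolution as a product, and put $\delta_a(t)=\delta(t-a)$. The Heaviside function $\theta$ is invertible in $\mathcal D'_+$. Fix $T>\max t_j$, put $\psi(t)=h(T-t)$ and consider
\[
\mathcal M=\{(f,u)\in(\mathcal D'_+)^2:\supp(u-\psi f)\subset[T,\infty)\}.
\]
Since $(Hf)(t)=(\psi f)(T-t)$, the graph of $H$ consists of the pairs $(f,R_Tu)$ with $(f,u)\in\mathcal M\cap L^2(\R_+)^2$. Clearly,
\[
\mathcal M=\cF_0(\mathcal D'_+)^2,\q{\rm where}\q\cF_0=\begin{pmatrix}\theta^K&0\\\theta^K\psi&\delta_T\end{pmatrix}.
\]

Let $\mathcal V$ be the ring of real measures $\sum c_j\delta_{a_j}$ with $a_j\ge0$ and finitely many atoms in every bounded interval. Summing a geometric series, we see that each nonzero element of $\mathcal V$ is $\delta_a$ times an invertible one. Hence $\mathcal V$ has no zero divisors, and of any two elements one divides the other. We regard the entries of $\cF_0$ as polynomials in $\theta$ over $\mathcal V$.

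Let $\cF$ be a matrix of such polynomials with $\det\cF=\theta^r\delta_T$, $r\ge1$. Its constant term is a matrix over $\mathcal V$ with zero determinant. If this matrix is nonzero, one of its entries divides all the others. Subtracting a suitable $\mathcal V$-multiple of the corresponding column of $\cF$ from the other column, we make the constant term of the latter vanish. In either case we can now divide one column by $\theta$. This lowers $r$ by one and does not change $\cF(\mathcal D'_+)^2$. Starting from $\cF_0$, we obtain after $K$ steps a matrix
\[
\cF=\begin{pmatrix}a_1&a_2\\b_1&b_2\end{pmatrix}\q{\rm with}\q\det\cF=\delta_T,\q\mathcal M=\cF(\mathcal D'_+)^2,
\]
whose entries are polynomials in $\theta$ over $\mathcal V$. In particular, they are locally finite measures. By Cramer's rule, $\cF y$ is locally square integrable if and only if $y$ is. The condition defining $\mathcal M$ involves only the values for $t<T$. So the graph has the required form with
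\[
A_ly=\one_{(0,T)}\cdot(a_ly),\q A_l'y=R_T\big(\one_{(0,T)}\cdot(b_ly)\big),\q l=1,2,
\]
$A_3=I-R_T^2$ and $A_3'=0$.

For $a<T$, convolution with $\delta_a$ followed by restriction to $(0,T)$ is the even operator $R_TR_{T-a}$. The terms containing $\theta$ give compact operators. Hence the $A_l$ are even and the $A_l'$ are odd.

Put $\alpha_l(p)=\int_{[0,T)}e^{-pt}a_l(dt)$ for $l=1,2$, and $\alpha_3=0$. A direct calculation gives $\|A_l^*k_p-\alpha_l(p)k_p\|=O(\sqrt p\,e^{-pT})$. Since $(\delta_0,\psi)\in\mathcal M$, we have $a_1y_1+a_2y_2=\delta_0$ for some $y_1,y_2\in\mathcal D'_+$. Thus one of $a_1,a_2$ has $0$ in its support. Near $0$ it coincides with a nonzero polynomial in $\theta$ with real coefficients. So $|\alpha(p)|$ is bounded below by a power of $p$ for large $p$, and \e{eq:al} follows.
\end{proof}

\begin{theorem}\label{sing}
Under Assumption~\ref{ass}, $\cH_\infty=\{0\}$. If the symbol of $H_2$ is also continuous on $\R$, then $H$ has no a.c. spectrum. In particular, this is so in the following cases:

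$1^0$ The kernel of $H$ is a sum of a distribution \e{eq:D} and a finite real measure on $\R_+$.

$2^0$ $H=H^*$ has a Bohr almost periodic symbol.
\end{theorem}

\begin{proof}
The map $y\mapsto(\mathbf Ay,\mathbf A'y)$ has closed range. Hence the nonzero spectrum of $\mathbf A^*\mathbf A+\mathbf A'^*\mathbf A'$ is separated from zero. Let $Z$ be the inverse of this operator on the orthogonal complement of its kernel, extended by zero. It is a continuous function of a self-adjoint matrix with even entries, so its entries are even. Writing the orthogonal projection onto the graph in two ways, we find that
\[
(I+H^2)^{-1}=\mathbf AZ\mathbf A^*,\q H(I+H^2)^{-1}=\mathbf A'Z\mathbf A^*.
\]
The first of these operators is even and the second is odd.

The vector $\mathbf A^*k_p$ is orthogonal to the kernel of $Z$. Therefore $\kappa_p^2=(Z\mathbf A^*k_p,\mathbf A^*k_p)\ge c\|\mathbf A^*k_p\|^2$ with $c>0$. Together with \e{eq:al}, this shows that the family
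\[
f_p=\kappa_p^{-1}(I+H^2)^{-1}k_p=\mathbf AZ(\kappa_p^{-1}\mathbf A^*k_p)
\]
belongs to $\cE_+$. Let $\varphi$ be an odd continuous function with compact support in $\R\setminus\{0\}$. Then $\varphi(H)(I+H^2)$ is the product of $H(I+H^2)^{-1}$ and a continuous function of $(I+H^2)^{-1}$, and so it is odd. By \e{eq:orth},
\[
\int\varphi\,d\sigma_p=\big(\varphi(H)(I+H^2)f_p,f_p\big)\to0,\q p\to\infty.
\]
Thus all limit measures at $\infty$ are even. It remains to apply Corollary~\ref{even} and Lemma~\ref{only}.
\end{proof}

\medskip

{\bf 5.3.}
Theorem~\ref{sing} leads to a scattering theory for these perturbations. As $H_0$ below, one can take the operator with kernel $(t+1)^{-1}$, or any self-adjoint operator whose symbol is bounded and vanishes at infinity.

\begin{theorem}\label{wave}
Let $H_0=H_0^*$ have a bounded Besicovitch almost periodic symbol. Let the kernel of $V$ be a sum of a distribution \e{eq:D} and a finite real measure with bounded support, and put $H=H_0+V$. Then the wave operators $W_\pm(H,H_0;I)$ exist and are complete. In particular, the a.c. parts of $H$ and $H_0$ are unitarily equivalent.
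\end{theorem}

\begin{proof}
The contraction $\Theta=2^{-r}(I-B_p)^r$ is the convolution with $p^rt^{r-1}e^{-pt}/(r-1)!$. Fix $r=K+5$. Then $V\Theta$ is a Hankel operator whose kernel belongs to $C^3[0,\infty)$ and has bounded support. So it is of trace class. The operator $X_p=\Theta\Theta^*$ differs from $4^{-r}(2-J_p)^r$ by an operator of finite rank. In view of \e{eq:two}, $HX_p-X_pH_0$ is of trace class. Hence $W_+(H,H_0;X_p)$ and $W_+(H_0,H;X_p)$ exist.

Let $g\in\Hac$. Since $0\le X_p\le I$ and $1-y^r\le r(1-y)$ on $[0,1]$, formula \e{eq:J} gives
\[
\limsup_{\tau\to+\infty}\|(I-X_p)g_\tau\|^2\le r\lim_{\tau\to+\infty}\int_\R\frac{\lambda^2}{\lambda^2+p^2}|\hat g_\tau(\lambda)|^2d\lambda.
\]
By Theorem~\ref{sing}, $2$ is not an eigenvalue of $J^+$. So, by \e{eq:as}, the right-hand side tends to zero as $p\to\infty$. The same argument applies to $H_0$. Therefore $W_+(H,H_0;I)$ and $W_+(H_0,H;I)$ exist. Complex conjugation gives the other sign.
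\end{proof}

\medskip

{\bf 5.4.}
For bounded operators we can allow singularities of any type, if their positions are not in resonance.

\begin{theorem}\label{res}
Let $H$ be bounded, and let its kernel be a real distribution with compact support in $\R_+$ and singular support $\Gamma$. If $H$ has a.c. spectrum, then
\begin{equation}
t_1-t_2+t_3-\dots+t_{2n+1}=0
\label{eq:res}\end{equation}
for some $n$ and some points $t_j\in\Gamma$, not necessarily distinct.
\end{theorem}

\begin{proof}
Say that a bounded family $f_p$, tending weakly to zero, concentrates on a compact set $S$ if its norm outside every neighbourhood of $S$ tends to zero. Up to a compact operator, $H$ has a kernel supported in an arbitrarily small neighbourhood of $\Gamma$. Hence $Hf_p$ concentrates on $\Gamma-S$. As $p\to\infty$, the family $k_p$ concentrates on $\{0\}$. So $H^{2n+1}k_p$ concentrates on the compact set of all left-hand sides of \e{eq:res}. If these sets do not contain $0$, all odd moments of $\mu_p$ tend to zero, and the limit measures are even. Then Corollary~\ref{even} and Lemma~\ref{only} show that $\Hac=\{0\}$.
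\end{proof}

\section{Two examples}

{\bf 6.1.}
We first show that the resonance $1-2+1=0$ can create a.c. spectrum, even though the kernel vanishes near $0$ and $\infty$. Thus the measure in Theorem~\ref{sing} cannot be replaced by a principal value. Let $\eta\in C_0^\infty(-1/4,1/4)$ be real, even and equal to $1$ near $0$.

\begin{proposition}
The bounded Hankel operator $H$ with kernel
\[
h(t)=\delta(t-1)+\delta(t-2)+{\rm p.v.}\,\frac{\eta(t-1)}{\pi(t-1)}
\]
has nonempty a.c. spectrum.
\end{proposition}

\begin{proof}
Define $X:L^2(\R_+)^4\to L^2(\R_+)$ by
\[
(Xu)(t)=(\eta u_1)(t)+(\eta u_2)(1-t)+(\eta u_3)(t-1)+(\eta u_4)(2-t).
\]
Let $S$ be the singular integral operator in $L^2(\R_+)$ with kernel $\pi^{-1}(s-t)^{-1}$, and put
\[
A=\begin{pmatrix}0&I-S&\pi^{-1}\mathbf C&I\\I+S&0&I&0\\\pi^{-1}\mathbf C&I&0&0\\I&0&0&0\end{pmatrix}.
\]
In $HX-XA$, the delta functions cancel the entries $I$ exactly. Up to shifts and reflections, the remaining blocks are restrictions of the integral operator on $\R$ with kernel
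\[
\frac{\eta(t+s)\eta(s)-\eta(t)}{\pi(t+s)}.
\]
This function is smooth and vanishes for $|t|\ge1/2$. Together with its derivatives in $t$, it is $O(|s|^{-1})$ at infinity. Hence $HX-XA$ is of trace class, and $W_\pm(H,A;X)$ exist.

On the functions $t^{-1/2+i\xi}$, the operators $S$ and $\pi^{-1}\mathbf C$ act as multiplication by $i\tanh(\pi\xi)$ and $1/\cosh(\pi\xi)$. So the Mellin transform turns $A$ into multiplication by a Hermitian matrix with characteristic equation
\[
x^4-4x^2-\frac{2x}{\cosh(\pi\xi)}+1=0.
\]
No analytic branch $x(\xi)$ is constant. Take $u\neq0$ whose Mellin transform is a smooth family of eigenvectors of one branch, supported in a compact interval where $x'(\xi)\ne0$. Then $u$ is in the a.c. subspace of $A$. Integration by parts shows that $e^{-i\tau A}u$ concentrates where $\tau^{-1}\ln t$ is close to the values of $x'(\xi)$. For one sign of $\tau$ it therefore concentrates at $t=0$, and $\|Xe^{-i\tau A}u\|\to\|u\|$. The corresponding wave operator is not zero.
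\end{proof}

\medskip

{\bf 6.2.}
For kernels \e{eq:D} supported at one point the spectrum is pure point \cite{Y1}. This fails for three points. To exclude eigenvalues, we adapt the trace argument used by S\"ut\H{o} \cite{Su} for the Fibonacci Hamiltonian.

\begin{proposition}
Let $\alpha\in(0,1)$ have arbitrarily long blocks of ones in its continued fraction. This holds for $\alpha=(\sqrt5-1)/2$ and for almost every $\alpha$. Let
\[
h(t)=\delta(t-\alpha)+\delta(t-1)+\delta(t-1-\alpha).
\]
Then the spectrum of $H$ on $L^2(0,1+\alpha)$ is purely singular continuous.
\end{proposition}

\begin{proof}
By Theorem~\ref{sing}, we only have to exclude eigenvalues. On $L^2(0,1+\alpha)$, the operator $R_{1+\alpha}H-I$ is nilpotent, so $0$ is not an eigenvalue.

Suppose that $Hf=xf$ with $x\ne0$ and $f\ne0$. Then $f(1+\alpha-t)=x^{-1}f(t)$ for $0<t<\alpha$. We eliminate these values and regard $f$ on $(0,1)$ as a nonzero function on $\R/\mathbb Z$. The equation becomes
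\[
f(\alpha-t)+f(-t)=v(t)f(t),
\]
where $v=v_1=x-x^{-1}$ on $(0,\alpha)$ and $v=v_0=x$ on $(\alpha,1)$. Note that $v(\alpha-t)=v(t)$. Using the equation at the points $t$ and $\alpha-t$, we find for the column $\mathbf f(t)=(f(t),f(-t))$ that
\[
\mathbf f(t-\alpha)=M_{\lfloor t\rfloor-\lfloor t-\alpha\rfloor}\mathbf f(t),\q M_l=\begin{pmatrix}v_l&-1\\1&0\end{pmatrix}^2.
\]

Let $r/q$ be a convergent of $\alpha$ with $q|q\alpha-r|<0.45$, and put $G_q=\{t:\operatorname{dist}(qt,\mathbb Z)>0.45\}$. For $t\in G_q$ and $|j|\le q$, we have $\lfloor t+j\alpha\rfloor=\lfloor t+jr/q\rfloor$. So one and the same product of the matrices $M_l$ takes $\mathbf f(t+q\alpha)$ to $\mathbf f(t)$ and $\mathbf f(t)$ to $\mathbf f(t-q\alpha)$. Up to a cyclic permutation, it is the product along the Christoffel word of length $q$ with $r$ ones. Denote its trace by $d(r/q)$. By the Cayley--Hamilton theorem,
\[
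\mathbf f(t+q\alpha)+\mathbf f(t-q\alpha)=d(r/q)\,\mathbf f(t),\q t\in G_q.
\]
As $q\to\infty$, the left-hand side tends to $2\mathbf f$ in $L^2$, and $\int_{G_q}|\mathbf f|^2dt\to\|\mathbf f\|^2/10$. Hence $d(r/q)\to2$ along such convergents.

In the middle of a long block of ones, $q|q\alpha-r|$ is close to $1/\sqrt5<0.45$. There we find three consecutive convergents, the third being the mediant of the first two. Their Christoffel products are $P$, $Q$ and $PQ$, where $(P,Q)$ is obtained from $(M_0,M_1)$ by the moves $(P,Q)\mapsto(P,PQ)$ and $(P,Q)\mapsto(PQ,Q)$; see \cite[Part~I, Chapter~3]{BLRS}. These moves preserve the right-hand side of the Fricke identity
\[
(\tr P)^2+(\tr Q)^2+(\tr PQ)^2-\tr P\,\tr Q\,\tr PQ-4=-\det(PQ-QP).
\]
The left-hand side tends to zero as the blocks grow. Therefore
\[
0=-\det(M_0M_1-M_1M_0)=v_0^2v_1^2(v_0-v_1)^2=(x-x^{-1})^2.
\]
So $x=\pm1$. Then $M_1=-I$, and $M_0$ has eigenvalues $e^{\pm2\pi i/3}$. Thus $d(r/q)=2(-1)^r\cos(2\pi(q-r)/3)\le1$ for odd $r$. One of any two consecutive numerators is odd, which contradicts $d(r/q)\to2$.
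\end{proof}

\end{document}
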